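\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, amsfonts, amsthm, esint}
\usepackage[margin=0.8 in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue]{hyperref}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[A two-point proof of the Zhong-Yang type estimate]{A two-point proof of the Zhong-Yang type estimate with integral curvature condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Laplace eigenvalue, integral Ricci curvature, two-point maximum principle}

\begin{document}

\begin{abstract}
We give a short proof of the sharp eigenvalue estimate of Ramos Oliv\'e, Seto, Wei and Zhang for closed manifolds with small integral Ricci curvature, by applying the maximum principle once to a function of two points.
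\end{abstract}
\maketitle

\section{Introduction}

Let $(M^n,g)$ be a closed connected Riemannian manifold of diameter at most $D$, and let $\lambda_1(M)$ be the first nonzero eigenvalue of its Laplacian. How small $\lambda_1(M)$ can be under a curvature assumption is a classical question. When $\Ric\ge 0$, the gradient estimate of Li and Yau \cite{LY80,Li12} gives $\lambda_1(M)\ge \pi^2/(2D^2)$. The factor $2$ is lost because the maximum and the minimum of an eigenfunction need not have the same size. Zhong and Yang \cite{ZY84} compensated for this asymmetry with a barrier function and reached the sharp bound
\[
\lambda_1(M)\ge \frac{\pi^2}{D^2}.
\]
Later proofs, which cover every constant lower Ricci bound, use comparison with one-dimensional models \cite{Kro92,BQ00}, coupling \cite{CW97}, or the modulus of continuity \cite{AC13,ZW17}.

Much of comparison geometry survives when the curvature is bounded below only in an integral sense \cite{Gal88,PW97}. Write $\rho_0(x)$ for the least nonnegative number with $\Ric_x\ge-\rho_0(x)g_x$, and put
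\[
\bar k(p,0)=\left(\fint_M\rho_0^p\,dv\right)^{\frac1p},
\]
where $\fint_M$ denotes the average over $M$. For $p>n/2$ and $\bar k(p,0)$ small, Gallot \cite{Gal88} found a positive, non-sharp lower bound for $\lambda_1(M)$. The sharp constant is due to Ramos Oliv\'e, Seto, Wei and Zhang.

\begin{theorem}[{\cite[Theorem 1.1]{RSWZ}}]\label{main}
Let $n\ge2$, $p>\frac n2$, $D>0$ and $\alpha\in(0,1)$. There is $\epsilon=\epsilon(n,p,\alpha,D)>0$ such that every closed Riemannian manifold $M^n$ with diameter at most $D$ and $\bar k(p,0)\le\epsilon$ satisfies
\[
\lambda_1(M)\ge\alpha\frac{\pi^2}{D^2}.
\]
\end{theorem}

The proof in \cite{RSWZ} multiplies $|\nabla u|^2$, where $u$ is an eigenfunction, by an auxiliary function $J$ that absorbs the curvature, an idea of Zhang and Zhu \cite{ZZ17,ZZ18}. It bounds $J$ by Moser iteration and then carries $J$ and $\nabla J$ through the barrier argument of \cite{Li12}. Rose and Wei \cite{RW} adapted this proof to a Kato condition. Ramos Oliv\'e, Seto and Tuerkoen \cite{RST} combined the same $J$ with Kr\"oger's method to treat all curvature levels. Seto's recent proof for the $p$-Laplacian \cite{Set26} dispenses with $J$ by using Stampacchia truncation, but requires a family of one-dimensional models, strict perturbations of them, and a Moser iteration for $u$. Another route is to pass to a weighted manifold by the time change of \cite{CMT} (compare \cite{BT26}), or to a limit space as in \cite{Ket}, and then invoke a sharp eigenvalue theorem for such spaces.

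Our proof needs no barrier, model ODE or iteration, and it assumes no eigenvalue estimate, not even that of Zhong and Yang. Its core is the following dimension-free inequality.

\begin{theorem}\label{general}
Let $M$ be a closed Riemannian manifold with diameter at most $D$. Suppose that a smooth function $f$ and constants $\delta\in(0,1)$, $\sigma\ge0$ satisfy
\begin{equation}\label{fcond}
0\le f<\delta^2,\qquad \Delta f\ge\rho_0-\sigma .
\end{equation}
Then
\[
\lambda_1(M)\ge(1-\delta)^4\frac{\pi^2}{D^2}-\sigma .
\]
\end{theorem}

Two changes to the Li-Yau argument account for the simplification. First, we \emph{add} $f$ to $|\nabla u|$ instead of multiplying $|\nabla u|^2$ by $J$. The equation for $f$ is then Poisson's equation, and $\nabla f$ never appears. Second, we replace the Li-Yau quantity $|\nabla u|^2+\mu^2u^2$ by a corrected form of
\begin{equation}\label{twopoint}
\big(|\nabla u(x)|+|\nabla u(y)|\big)^2+\mu^2\big(u(x)-u(y)\big)^2 .
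\end{equation}
Since $u(x)-u(y)$ has a symmetric range whatever $u$ is, there is no asymmetry to compensate for.

\begin{remark}
Doubling the variables and coupling the directions at the two points is a familiar device; see \cite{CW97,AC13,ZW17,AX19}. In those works $u(x)-u(y)$, or a variant of it, is compared with a function of the distance $d(x,y)$, so the curvature enters along a whole geodesic. Here the distance is never differentiated, and the curvature enters only at $x$ and $y$, where $f$ can cancel it. We have not found \eqref{twopoint} in the literature.
\end{remark}

\begin{remark}
Apart from textbook facts, the one result we quote is Gallot's isoperimetric inequality, which is also an input of \cite{RSWZ} and \cite{Set26}. It serves only to bound $f$, and the values of its constants do not matter. When $\Ric\ge0$ one can take $f=0$, $\sigma=0$ and $\delta\to0$, so Theorem~\ref{general} contains the Zhong-Yang estimate.
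\end{remark}

In \S\ref{auxiliary} we construct $f$, in \S\ref{gradient} we apply the maximum principle, and in \S\ref{proofs} we integrate along a geodesic to obtain both theorems. The appendix, \S\ref{appendix}, is not needed for these proofs; it shows that Theorem~\ref{general} also covers the Kato condition.

\section{Construction of the auxiliary function}\label{auxiliary}

We write $\|\phi\|_p^*=(\fint_M|\phi|^p\,dv)^{1/p}$. In this section both the volume $dv$ and the hypersurface area $dA$ are divided by $\vol(M)$, and $|\cdot|$ denotes the resulting measure of a set or hypersurface. Thus $|M|=1$.

\begin{theorem}[{Gallot \cite[Theorem 3]{Gal88}}]\label{Gallot}
For $n\ge2$, $q>\frac n2$ and $D>0$ there are $\epsilon_0,c>0$, depending only on $n,q,D$, with the following property. If $M^n$ is closed, has diameter at most $D$, and $\bar k(q,0)\le\epsilon_0$, then
\[
|\partial\Omega|\ge c\,|\Omega|^{1-\frac1{2q}}
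\]
for every open set $\Omega\subset M$ with smooth boundary and $|\Omega|\le\frac12$.
\end{theorem}

The bound on $f$ follows by the classical level set argument of Maz'ya \cite{Maz69} and Talenti \cite{Tal76}, which we include.

\begin{proposition}\label{fbounds}
For $n\ge 2$, $p>\frac n2$ and $D>0$ there are $\epsilon_0,C>0$, depending only on $n,p,D$, with the following property. If $M^n$ is closed, has diameter at most $D$, and $\bar k(p,0)\le\epsilon$ for some $\epsilon\in(0,\epsilon_0]$, then there is a smooth function $f$ with
\[
0\le f\le C\epsilon,\qquad \Delta f\ge\rho_0-2\epsilon .
\]
\end{proposition}

\begin{proof}
Let $q=\frac12(p+\frac n2)$ and $\beta=\frac1q-\frac1p>0$, and take $\epsilon_0,c$ from Theorem~\ref{Gallot}. That theorem applies because $\bar k(q,0)\le\bar k(p,0)$.

As $\rho_0$ is continuous, there is a smooth $\psi$ with $\rho_0\le\psi\le\rho_0+\epsilon$. Its average satisfies $0\le\bar\psi\le\|\psi\|_p^*\le2\epsilon$. Solve
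\[
\Delta f=\psi-\bar\psi,\qquad \min f=0 .
\]
Then $\Delta f\ge\rho_0-2\epsilon$ and $\|\Delta f\|_p^*\le4\epsilon$. It remains to bound $\max f$.

Let $m$ be a median of $f$, so that $|\{f>m\}|\le\frac12$ and $|\{f<m\}|\le\frac12$, and set $V(t)=|\{f>t\}|$. By Sard's theorem almost every $t\in(m,\max f)$ is a regular value. For such $t$, the coarea formula, the divergence theorem and H\"older's inequality give
\[
\int_{\{f=t\}}\frac{dA}{|\nabla f|}=-V'(t),\qquad
\int_{\{f=t\}}|\nabla f|\,dA=-\int_{\{f>t\}}\Delta f\,dv\le4\epsilon\,V(t)^{1-\frac1p}.
\]
By Theorem~\ref{Gallot} and Cauchy-Schwarz,
\[
c^2V^{2-\frac1q}\le|\{f=t\}|^2\le-4\epsilon\,V'\,V^{1-\frac1p},
\qquad\text{that is,}\qquad
1\le-\frac{4\epsilon}{c^2\beta}\,(V^\beta)' .
\]
The function $V^\beta$ is nonincreasing with values in $[0,1]$, so integration over $(m,\max f)$ yields $\max f-m\le4\epsilon/(c^2\beta)$. The same argument for $-f$ bounds $m-\min f$. Hence $C=8/(c^2\beta)$ works.
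\end{proof}

\section{Two-point gradient estimate}\label{gradient}

Assume \eqref{fcond}. Write $\lambda=\lambda_1(M)$ and choose $u$ with
\[
\Delta u=-\lambda u,\qquad \max_M|\nabla u|=1 .
\]
We first replace $|\nabla u|$ by a nearby smooth function whose differential inequality has no curvature term.

\begin{proposition}\label{hprop}
There is a smooth function $h$ on $M$ with
\begin{equation}\label{hineq}
|\nabla u|<h\le|\nabla u|+\delta^2,\qquad \Delta h\ge-\lambda h-\sigma .
\end{equation}
\end{proposition}

\begin{proof}
Let $\eta=\delta^2-\max f>0$ and $v=\sqrt{|\nabla u|^2+\eta^2}$. From $v\nabla v=\Hess u(\nabla u,\cdot)$ we get Kato's inequality $|\nabla v|\le|\Hess u|$. The Bochner formula then gives
\[
v\Delta v=|\Hess u|^2-|\nabla v|^2+\Ric(\nabla u,\nabla u)-\lambda|\nabla u|^2\ge-(\lambda+\rho_0)|\nabla u|^2 .
\]
Since $|\nabla u|\le v$ and $|\nabla u|\le1$, it follows that $\Delta v\ge-\lambda v-\rho_0$. By \eqref{fcond}, the function $h=v+f$ satisfies \eqref{hineq}.
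\end{proof}

On $M\times M$ define
\[
U=u(x)-u(y),\qquad G=|\nabla u(x)|+|\nabla u(y)|,\qquad H=h(x)+h(y).
\]
For a constant $\mu>0$, let $(x_0,y_0)$ be a maximum point of the smooth function
\[
Q=H^2+\mu^2U^2,
\]
and let $R=\sqrt{Q(x_0,y_0)}$. Then
\begin{equation}\label{basic}
0\le G<H\le G+2\delta^2,\qquad R\ge2 .
\end{equation}
The first part comes from \eqref{hineq}. For the second, evaluate $Q$ at $(x,x)$, where $|\nabla u(x)|=1$.

\begin{proposition}\label{maxprop}
At $(x_0,y_0)$ we have $\mu^2G^2\le(\lambda+\sigma)H^2$.
\end{proposition}

\begin{proof}
Choose orthonormal bases $\{e_i\}$ of $T_{x_0}M$ and $\{e_i'\}$ of $T_{y_0}M$ with
\[
\nabla u(x_0)=|\nabla u(x_0)|\,e_1,\qquad \nabla u(y_0)=-|\nabla u(y_0)|\,e_1' .
\]
This is possible also when a gradient vanishes or $x_0=y_0$. For $i=1,\dots,n$, let the subscripts $i$ and $ii$ denote the first and second derivatives at $t=0$ along the curve
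\[
t\mapsto\big(\exp_{x_0}(te_i),\ \exp_{y_0}(te_i')\big).
\]
Then $U_1=G$, and
\[
\sum_iU_{ii}=\Delta u(x_0)-\Delta u(y_0)=-\lambda U,\qquad
\sum_iH_{ii}=\Delta h(x_0)+\Delta h(y_0)\ge-\lambda H-2\sigma .
\]
At the maximum point $Q_1=0$, which says $H_1=-\mu^2UG/H$. Also $Q_{ii}\le0$ for each $i$, so
\begin{align*}
0\ge\frac12\sum_iQ_{ii}
&\ge H_1^2+\mu^2U_1^2+H\sum_iH_{ii}+\mu^2U\sum_iU_{ii}\\
&\ge\frac{\mu^2G^2}{H^2}\,R^2-\lambda R^2-2\sigma H .
\end{align*}
Since $2H\le2R\le R^2$, dividing by $R^2$ finishes the proof.
\end{proof}

\section{Proof of Theorems \ref{general} and \ref{main}}\label{proofs}

\begin{proof}[Proof of Theorem \ref{general}]
Take $\mu=(1-\delta)\pi/D$ in \S\ref{gradient}. We use the diameter bound to show that $G/H$ is close to $1$ at $(x_0,y_0)$.

Let $\gamma:[-\ell,\ell]\to M$ be a unit speed minimizing geodesic from $y_0$ to $x_0$, so that $0\le\ell\le D/2$. Put $w(t)=U(\gamma(t),\gamma(-t))$. Evaluating \eqref{basic} and $Q\le R^2$ at $(\gamma(t),\gamma(-t))$, we find
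\[
|w'|\le G<H\le\sqrt{R^2-\mu^2w^2}.
\]
Therefore $\theta=\arcsin(\mu w/R)$ is smooth, with $\theta(0)=0$ and $|\theta'|\le\mu$. Hence $|\theta(\ell)|\le\mu D/2=(1-\delta)\pi/2$, and at $(x_0,y_0)$
\[
H=\sqrt{R^2-\mu^2w(\ell)^2}=R\cos\theta(\ell)\ge2\sin\frac{\pi\delta}{2}\ge2\delta .
\]
By \eqref{basic}, $G\ge H-2\delta^2\ge(1-\delta)H$ at this point. Proposition~\ref{maxprop} now gives
\[
\lambda+\sigma\ge(1-\delta)^2\mu^2=(1-\delta)^4\frac{\pi^2}{D^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
With $\epsilon_0$ and $C$ as in Proposition~\ref{fbounds}, set
\[
\delta=\frac{1-\alpha}{5},\qquad
\epsilon=\min\left\{\epsilon_0,\ \frac{\delta^2}{2C},\ \frac{\delta\pi^2}{2D^2}\right\}.
\]
If $\bar k(p,0)\le\epsilon$, that proposition provides a function $f$ satisfying \eqref{fcond} with $\sigma=2\epsilon\le\delta\pi^2/D^2$. By Theorem~\ref{general},
\[
\lambda_1(M)\ge\big((1-\delta)^4-\delta\big)\frac{\pi^2}{D^2}\ge(1-5\delta)\frac{\pi^2}{D^2}=\alpha\frac{\pi^2}{D^2}.\qedhere
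\]
\end{proof}

\section{Appendix: the Kato condition}\label{appendix}

Let $P_t=e^{t\Delta}$ be the heat semigroup, and for $T>0$ let $\kappa_T=\big\|\int_0^TP_t\rho_0\,dt\big\|_\infty$. With $T=D^2$, the next statement recovers \cite[Theorem 1.1]{RW}, with a smallness threshold that depends only on $\alpha$.

\begin{proposition}
If $M$ is closed with diameter at most $D$ and $\kappa_T<1$, then
\[
\lambda_1(M)\ge\big(1-\sqrt{\kappa_T}\big)^4\frac{\pi^2}{D^2}-\frac{\kappa_T}{T}.
\]
\end{proposition}

\begin{proof}
Let $\kappa_T<\kappa<\delta^2<1$. Choose a smooth $\psi\ge\rho_0$ so close to $\rho_0$ that $\int_0^TP_t\psi\,dt\le\kappa$, and set
\[
f=\kappa-\int_0^T\Big(1-\frac tT\Big)P_t\psi\,dt .
\]
Then $0\le f\le\kappa$. Using $\Delta P_t\psi=\partial_tP_t\psi$ and integrating by parts in $t$,
\[
\Delta f=\psi-\frac1T\int_0^TP_t\psi\,dt\ge\rho_0-\frac\kappa T .
\]
Apply Theorem~\ref{general} with $\sigma=\kappa/T$, and let $\delta^2$ and $\kappa$ decrease to $\kappa_T$.
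\end{proof}

\end{document}
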